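\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\qlb}{\overline{\mathbb{Q}_{\ell}}}
\newcommand{\wt}{\widetilde}
\newcommand{\bs}{\backslash}
\newcommand{\half}{\lfloor n/2\rfloor}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The local converse theorem in families]{A short proof of the Local Converse Theorem in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

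\begin{abstract}
We give a short proof of the local converse theorem of Liu and Moss for $\ell$-adic families of co-Whittaker representations of $\GL_n(F)$, with twists of degree at most $\half$. It includes a new proof of Jacquet's conjecture for complex representations. The new ingredient is an elementary extension of the injectivity of the supercuspidal Kirillov model, from hyperplanes in $F^n$ to subspaces of higher codimension.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $F$ be a finite extension of $\BQ_p$ with $q$ elements in its residue field, and write $G_n=\GL_n(F)$. An irreducible generic complex representation $\pi$ of $G_n$ has a gamma factor $\gamma(s,\pi\times\tau,\psi)$ for each irreducible generic representation $\tau$ of each $G_t$ (\cite{JPSS83}). The local converse problem asks which $t$ are needed to recover $\pi$. For $n=2,3$ characters suffice (\cite{JL70, JPSS79}). The range $t\leq n-1$ was obtained in \cite{H93}, and $t\leq n-2$ in \cite{CPS99, Ch06}. Jacquet conjectured that $t\leq\half$ is enough. After Nien treated finite fields (\cite{N14}) and Jiang, Nien and Stevens treated many $p$-adic cases (\cite{JNS15}), the conjecture was proved by Chai (\cite{Ch19}) and by Jacquet and Liu (\cite{JL18}). Chai uses Bessel functions and Howe vectors. Jacquet and Liu use an induction over double cosets, each stage of which needs a long sequence of partial Fourier inversions. A third proof, by Yan and Zhang (\cite{YZ23}), uses a new family of Rankin--Selberg integrals and partial Bessel functions.

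Now let $k$ be an algebraically closed field of characteristic $\ell\neq p$, with $\ell>0$, and let $W(k)$ be its ring of Witt vectors. Moss constructed gamma factors for co-Whittaker representations over Noetherian $W(k)$-algebras (\cite{M16}); the definitions are in Sections \ref{section:cowhittaker} and \ref{section:gamma}. Liu and Moss extended Jacquet's conjecture to this setting as follows.

\begin{thm}[{\cite[Theorem 1.1]{LM17}}]\label{main}
Suppose the $W(k)$-algebra $A$ is of finite type, reduced and $\ell$-torsion free. Let $\pi_1,\pi_2$ be co-Whittaker $A[G_n]$-modules whose central characters agree, and assume that
$$\gamma(\pi_1\times\tau,X,\psi)=\gamma(\pi_2\times\tau,X,\psi)$$
whenever $1\leq t\leq\half$ and $\tau$ is an irreducible generic integral $\qlb$-representation of $G_t$. Then $\CW(\pi_1,\psi)=\CW(\pi_2,\psi)$, and the supercuspidal supports of $\pi_1$ and $\pi_2$ are equal.
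\end{thm}

Their proof carries out the argument of \cite{JL18} over $A$, using a vanishing theorem from \cite{M16} that rests on the integral Bernstein center. We give a proof that needs neither, and that does not assume Jacquet's conjecture over $\BC$. The descent theorem of \cite{LM17} is a separate result, which we do not treat.

Here is the idea. Specialization, followed by a count of zeros and poles, reduces the theorem to two supercuspidal complex representations. Their Kirillov models coincide, which gives a bijection $T$ between their Whittaker models. Let $V_i\subset F^n$ be the span of the first $i$ standard basis vectors, and put $d=n-1-\half$. By a lemma of Chen, $(TW)(g)=W(g)$ whenever $g^{-1}V_d\subset V_{n-1}$. For $h\in G_n$, with $\rho$ denoting right translation, the function $T\rho(h)W-\rho(h)TW$ therefore vanishes whenever
$$g^{-1}V_d\subset V_{n-1}\cap hV_{n-1}\,.$$
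We show in Proposition \ref{key} that a supercuspidal Whittaker function is determined by its values on $\{g: g^{-1}V_d\subset E\}$, for any subspace $E$ of codimension at most $c$, provided that $cd<n$. Here $c=2$, and $2d<n$ is exactly Jacquet's bound. So $T$ is an isomorphism of representations.

Proposition \ref{key} and its application to two hyperplanes are, as far as we know, new. They replace the induction and the Fourier inversions of \cite[\S\S3--4]{JL18} and \cite[\S\S5--6]{LM17}. The other ideas are known. The plan of showing that $T$ is equivariant goes back to \cite{JL70, JPSS79, H93}. The reduction to supercuspidal representations is in \cite[\S2.4]{JNS15}, and specialization to characteristic zero is used in \cite[\S3]{LM17} to study central characters. The second step in the proof of Proposition \ref{key} adapts the row-by-row expansion of Gelfand--Kazhdan, Piatetski-Shapiro and Shalika (see \cite{GK75, Sh74}). Our use of the inequality $2d<n$ was suggested by Nien's decomposition of $G_n$ in \cite{N14}, which amounts to the fact that two $d$-dimensional subspaces lie in a common hyperplane.

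Sections \ref{section:cowhittaker} and \ref{section:gamma} collect the standard facts that we quote. Section \ref{section:lemmas} proves Chen's lemma and the reduction to supercuspidal representations. Section \ref{section:proofmain} deduces Theorem \ref{main} from Proposition \ref{key}, and Section \ref{section:proofkey} proves that proposition.

\section{Co-Whittaker representations}\label{section:cowhittaker}

Following \cite[\S2]{LM17}, we identify an algebraic closure of $W(k)[1/\ell]$ with $\BC$. Thus $\BC$ is a $W(k)$-algebra containing $\qlb$, and we view $\qlb$-representations as complex ones by extending scalars. All representations are smooth.

Let $Z$ be the center of $G_n$, let $U=U_n$ be the upper triangular unipotent subgroup, and let $P$ be the subgroup of matrices with last row $(0,\dots,0,1)$. Fix a nontrivial smooth character $\psi:F\to W(k)^\times$, and put $\psi(u)=\psi(\sum_i u_{i,i+1})$ for $u\in U$. For a Noetherian $W(k)$-algebra $A$ and an $A[G_n]$-module $\pi$, let $\pi^{(n)}$ denote the $(U,\psi)$-coinvariants. This functor is exact and commutes with extension of scalars.

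\begin{defn}
An admissible $A[G_n]$-module $\pi$ is co-Whittaker if $\pi^{(n)}\cong A$ and every nonzero quotient $Q$ of $\pi$ has $Q^{(n)}\neq0$.
\end{defn}

If $\lambda$ is the resulting map $\pi\to\pi^{(n)}\cong A$, the Whittaker model $\CW(\pi,\psi)$ consists of the functions $g\mapsto\lambda(gv)$ with $v\in\pi$. The group acts on it by right translation $\rho$. We use the following classical facts.

\begin{thm}[\cite{GK75, BZ76, BZ77, Z80}]\label{classical}
Let $\pi$ be an irreducible complex representation of $G_n$.
\begin{enumerate}
\item The space $\Hom_U(\pi,\psi)$ has dimension at most one. It is nonzero, that is, $\pi$ is generic, if $\pi$ is supercuspidal.
\item If $\pi$ is generic, restriction to $P$ is injective on $\CW(\pi,\psi)$. Its image contains $\cInd_U^P\psi$, with equality if $\pi$ is supercuspidal.
\item Two irreducible generic representations with the same supercuspidal support are isomorphic.
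\end{enumerate}
\end{thm}

The containment in (2) also holds for a co-Whittaker $A[G_n]$-module $\pi$ (see \cite[\S2]{M16} and \cite[Lemma 3.1]{HM18}):
\begin{equation}\label{schwartz}
\cInd_U^P(\psi\otimes A)\subset\{W|_P: W\in\CW(\pi,\psi)\}\,.
\end{equation}

\begin{lem}\label{fibers}
Let $\pi$ be a co-Whittaker $A[G_n]$-module.
\begin{enumerate}
\item Any $W\in\CW(\pi,\psi)$ with $W(I_n)=1$ generates $\CW(\pi,\psi)$ over $A[G_n]$.
\item Let $x:A\to\BC$ be a $W(k)$-algebra homomorphism. The $\BC$-span $\pi_x$ of the functions $x\circ W$, for $W\in\CW(\pi,\psi)$, is an irreducible generic representation, and is its own Whittaker model.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A preimage $v\in\pi$ of $W$ generates $\pi^{(n)}$. Hence $(\pi/A[G_n]v)^{(n)}=0$, and so $\pi=A[G_n]v$.

(2) The space $\pi_x$ is a nonzero quotient of $\pi\otimes_{A,x}\BC$, so $\dim\pi_x^{(n)}\leq1$. A nonzero subrepresentation $\sigma$ contains a function that is nonzero at $I_n$, so $\sigma$ maps onto $\pi_x^{(n)}$ and $(\pi_x/\sigma)^{(n)}=0$. By exactness, the image $Q$ of $\pi$ in $\pi_x/\sigma$ has $Q^{(n)}=0$, and hence $Q=0$. Since $Q$ spans $\pi_x/\sigma$, we get $\sigma=\pi_x$.
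\end{proof}

\section{Rankin--Selberg integrals and gamma factors}\label{section:gamma}

Let $\pi$ be a co-Whittaker $A[G_n]$-module, let $\tau$ be an irreducible generic complex representation of $G_t$ with $t<n$, and put $R=A\otimes_{W(k)}\BC$. For $W\in\CW(\pi,\psi)$, $W'\in\CW(\tau,\psi^{-1})$ and $0\leq j\leq n-t-1$, set
$$\Psi(W,W',X;j)=\sum_{r\in\BZ}X^r\iint W\begin{pmatrix}h&&\\ y&I_j&\\ &&I_{n-t-j}\end{pmatrix}\otimes W'(h)\,dy\,dh\,.$$
Here $y\in M_{j\times t}(F)$, and $h$ runs over the elements of $U_t\bs G_t$ with $|\det h|=q^{-r}$. For each $r$ the function $W$ has compact support modulo $U_t$ on this domain, so the integral is a finite sum.

Let $\omega_m\in G_m$ be the antidiagonal permutation matrix. Put $\omega_{n,t}=\diag(I_t,\omega_{n-t})$ and $\wt W(g)=W(\omega_n{}^tg^{-1})$. Let $S\subset R[X,X^{-1}]$ consist of the Laurent polynomials whose two extreme coefficients are units.

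\begin{thm}[\cite{JPSS83, M16}]\label{fe}
The series $\Psi(W,W',X;j)$ belong to $S^{-1}R[X,X^{-1}]$. Exactly one element $\gamma(\pi\times\tau,X,\psi)$ of this ring satisfies
\begin{multline*}
\Psi\big(\rho(\omega_{n,t})\wt W,\wt{W'},q^{n-t-1}X^{-1};n-t-1-j\big)\\
=\omega_\tau(-1)^{n-1}\gamma(\pi\times\tau,X,\psi)\,\Psi(W,W',X;j)
\end{multline*}
for all $W$, $W'$ and $j$, where $\omega_\tau$ is the central character of $\tau$. The same holds for an irreducible generic complex representation $\pi$, with $R=\BC$ and the ordinary product in place of $\otimes$.
\end{thm}

A homomorphism $x$ as in Lemma \ref{fibers} extends to $R\to\BC$, and this extension sends $S$ to nonzero Laurent polynomials. Applying it to the functional equation and using uniqueness gives
\begin{equation}\label{specialize}
x\big(\gamma(\pi\times\tau,X,\psi)\big)=\gamma(\pi_x\times\tau,X,\psi)\,.
\end{equation}

For complex representations we put $X=q^{-s+(n-t)/2}$ and write $\gamma(s,\pi\times\tau,\psi)$. These factors are defined in \cite{JPSS83} for all $n$ and $t$, and are nonzero. Twisting $\tau$ by an unramified character translates $s$. Let $\nu=|\det|$, and let $\wt\tau$ be the contragredient of $\tau$.

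\begin{thm}[{\cite[Theorem 3.1, Proposition 8.1]{JPSS83}}]\label{mult}
\leavevmode
\begin{enumerate}
\item If $\pi$ and $\tau$ are irreducible generic, with supercuspidal supports $\{\sigma_a\}$ and $\{\tau_b\}$, then
$\gamma(s,\pi\times\tau,\psi)=\prod_{a,b}\gamma(s,\sigma_a\times\tau_b,\psi)$.
\item If $\sigma$ and $\tau$ are irreducible supercuspidal, the order of $\gamma(s,\sigma\times\wt\tau,\psi)$ at $s=0$ is $1$ if $\sigma\cong\tau$, is $-1$ if $\sigma\cong\tau\nu$, and is $0$ otherwise.
\end{enumerate}
\end{thm}

Part (2) restates the fact that $L(s,\sigma\times\wt\tau)$ has a pole at $s=0$ exactly when $\sigma\cong\tau$, and that this pole is simple. We also need the completeness of complex Whittaker functions.

\begin{thm}[{\cite[\S3.2]{JS85}}]\label{complete}
Let $H\in\cInd_{U_t}^{G_t}\psi^{-1}$ be complex valued. If $\int_{U_t\bs G_t}H(h)W'(h)\,dh=0$ for every irreducible generic $\tau$ and every $W'\in\CW(\tau,\psi)$, then $H=0$.
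\end{thm}

\section{Two lemmas}\label{section:lemmas}

Both lemmas of this section concern complex representations. They are known, and we include their short proofs.

\begin{defn}
Two irreducible generic complex representations $\pi_1,\pi_2$ of $G_n$ satisfy hypothesis $\CH$ if their central characters agree and $\gamma(s,\pi_1\times\tau,\psi)=\gamma(s,\pi_2\times\tau,\psi)$ for every irreducible supercuspidal representation $\tau$ of $G_t$ with $1\leq t\leq\half$.
\end{defn}

By Theorem \ref{mult}(1), the equality then holds for every irreducible generic $\tau$ in the same range. Let $e_1,\dots,e_n$ be the standard basis of $V=F^n$, and let $V_i$ be the span of $e_1,\dots,e_i$. The first lemma is a geometric form of \cite[Proposition 3.1]{Ch06}.

\begin{lem}\label{chen}
Suppose $\pi_1,\pi_2$ satisfy $\CH$, and put $d=n-1-\half$. If $W_1\in\CW(\pi_1,\psi)$ and $W_2\in\CW(\pi_2,\psi)$ agree on $P$, then they agree at every $g$ with $g^{-1}V_d\subset V_{n-1}$.
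\end{lem}

\begin{proof}
The last row of $g^{-1}$ begins with $d$ zeros, so its first nonzero entry is in position $n-t$ for some $0\leq t\leq\half$. Put
$$\alpha_t=\begin{pmatrix}0&I_{n-t}\\ I_t&0\end{pmatrix}=\omega_n\diag(\omega_t,\omega_{n-t})\,.$$
For suitable $z\in Z$ and $u\in U$, the matrices $g^{-1}zu$ and $\alpha_t^{-1}$ have the same last row. Thus $g=zu\alpha_tp$ with $p\in P$. Replacing $W_i$ by $\rho(p)W_i$, we may assume that $g=\alpha_t$. The case $t=0$ is clear, so let $t\geq1$.

The series $\Psi(W_i,W',X;n-t-1)$ only involves $W_i|_P$, so it is independent of $i$. By Theorem \ref{fe} and $\CH$, so is $\Psi(\rho(\omega_{n,t})\wt{W_i},\wt{W'},X;0)$, for every irreducible generic $\tau$ of $G_t$ and every $W'\in\CW(\tau,\psi^{-1})$. Comparing the coefficients of $X^0$ and applying Theorem \ref{complete}, we find that $\wt{W_1}$ and $\wt{W_2}$ agree at $\diag(h,\omega_{n-t})$ whenever $|\det h|=1$. For $h=\omega_t$ this says that $W_1(\alpha_t)=W_2(\alpha_t)$.
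\end{proof}

The second lemma is the reduction of \cite[\S2.4]{JNS15}.

\begin{lem}\label{reduction}
Suppose that, for every $n$, supercuspidal representations of $G_n$ satisfying $\CH$ are isomorphic. Then the same is true of irreducible generic representations.
\end{lem}

\begin{proof}
Let $\pi_1,\pi_2$ satisfy $\CH$, and let $m_i(\tau)$ be the multiplicity of $\tau$ in the supercuspidal support of $\pi_i$. By Theorem \ref{mult}, the order of $\gamma(s,\pi_i\times\wt\tau,\psi)$ at $s=0$ is $m_i(\tau)-m_i(\tau\nu)$. If $\tau$ has degree at most $\half$, it follows that $m_1-m_2$ is constant on the infinite set $\{\tau\nu^a:a\in\BZ\}$. Hence $m_1(\tau)=m_2(\tau)$.

Remove these common members from the two supports. The remaining members have degree greater than $n/2$. So either nothing remains, or each support retains a single representation $\sigma_i$ of the same group $G_{n'}$, with $n'\leq n$. In the second case, canceling the common members from the central characters and the gamma factors shows that $\sigma_1,\sigma_2$ satisfy $\CH$, so $\sigma_1\cong\sigma_2$. In both cases the supports are equal, and Theorem \ref{classical}(3) applies.
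\end{proof}

\section{Proof of Theorem \ref{main}}\label{section:proofmain}

The following proposition is the main point. For $c=1$ and $d=n-1$, it is the injectivity of the Kirillov model of a supercuspidal representation.

\begin{prop}\label{key}
Let $\pi$ be an irreducible supercuspidal complex representation of $G_n$. Let $c\geq1$ and $d\geq0$ be integers with $cd<n$, and let $E\subset V$ be a subspace of codimension at most $c$. Then for every nonzero $W\in\CW(\pi,\psi)$ there is a $g\in G_n$ with
$$g^{-1}V_d\subset E\quad\text{and}\quad W(g)\neq0\,.$$
\end{prop}

We postpone its proof to Section \ref{section:proofkey}, and first deduce Jacquet's conjecture and Theorem \ref{main}.

\begin{thm}\label{jacquet}
Irreducible generic complex representations $\pi_1,\pi_2$ of $G_n$ that satisfy $\CH$ are isomorphic.
\end{thm}

\begin{proof}
By Lemma \ref{reduction} we may assume that both are supercuspidal. By Theorem \ref{classical}(2) there is a linear bijection $T:\CW(\pi_1,\psi)\to\CW(\pi_2,\psi)$ with $(TW)|_P=W|_P$. Fix $h\in G_n$ and $W\in\CW(\pi_1,\psi)$, and put
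$$d=n-1-\half\,,\qquad E=V_{n-1}\cap hV_{n-1}\,.$$
If $g^{-1}V_d\subset E$, then Lemma \ref{chen} applies both at $g$ and at $gh$, and gives
$$\big(T\rho(h)W\big)(g)=W(gh)=(TW)(gh)\,.$$
Thus the element $T\rho(h)W-\rho(h)TW$ of $\CW(\pi_2,\psi)$ vanishes at all such $g$. Since $E$ has codimension at most $2$ and $2d<n$, this element is zero by Proposition \ref{key}. So $T$ is $G_n$-equivariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{schwartz} we can choose $W_i\in\CW(\pi_i,\psi)$ with $W_1|_P=W_2|_P$ and $W_i(I_n)=1$. We show that $W_1=W_2$.

Let $x:A\to\BC$ be a $W(k)$-algebra homomorphism. Every irreducible supercuspidal complex representation of $G_t$ has an unramified twist whose central character has finite order. Such a twist is defined over $\qlb$ and is integral (\cite[II.4]{V96}). Since unramified twisting only translates $s$, our assumption and \eqref{specialize} show that $\pi_{1,x}$ and $\pi_{2,x}$ satisfy $\CH$. They are isomorphic by Theorem \ref{jacquet}, and so equal as spaces of functions by Theorem \ref{classical}(1). The functions $x\circ W_1$ and $x\circ W_2$ lie in this space and agree on $P$. By Theorem \ref{classical}(2) they are equal.

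The ring $A$ embeds in $A[1/\ell]$, which is a reduced algebra of finite type over the field $W(k)[1/\ell]$. By the Nullstellensatz, the homomorphisms $x$ separate the elements of $A$. Hence $W_1=W_2$, and Lemma \ref{fibers}(1) gives $\CW(\pi_1,\psi)=\CW(\pi_2,\psi)$.

Finally, the supercuspidal support of $\pi_i$ is by definition the $A$-valued character $f_i$ through which the center of the category of smooth $W(k)[G_n]$-modules acts on $\pi_i$. For $z$ in this center we have $f_i(z)=(zW_i)(I_n)$, so $f_1=f_2$.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{section:proofkey}

Fix a nonzero $W\in\CW=\CW(\pi,\psi)$. Consider families of pairs $(H_j,\chi_j)$, where $\chi_j$ is a character of a subgroup $H_j\subset G_n$. We say that such a family \emph{detects} $W$ if there is a linear form $\lambda$ on $\CW$ with
$$\lambda(W)\neq0\,,\qquad \lambda\circ\rho(h)=\chi_j(h)\lambda\quad\text{for all $j$ and all $h\in H_j$}\,.$$
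Any two characters in a detecting family agree on the intersection of their groups. Our only tool is the following standard fact about abelian groups.

\begin{lem}\label{extend}
Suppose a family $(H_j,\chi_j)$ detects $W$. Let $N\subset G_n$ be a closed subgroup isomorphic to a finite-dimensional $F$-vector space, which normalizes each $H_j$ and fixes each $\chi_j$. Then $N$ has a smooth character $\chi$ such that the family still detects $W$ after $(N,\chi)$ is added.
\end{lem}

\begin{proof}
Let $M$ be the quotient of $\CW$ by the sum of the images of the operators $\rho(h)-\chi_j(h)$, for all $j$ and $h\in H_j$. The group $N$ acts smoothly on $M$, and the image $w\in M$ of $W$ is nonzero. Write $N$ as a union of compact open subgroups $C_1\subset C_2\subset\cdots$. For a smooth character $\theta$ of $C_i$, let $\mathrm{pr}_\theta$ be the projector onto the $\theta$-eigenspace of $M$. It is the sum of the $\mathrm{pr}_{\theta'}$ over the extensions $\theta'$ of $\theta$ to $C_{i+1}$. We can therefore choose compatible characters $\theta_i$ of $C_i$ with $\mathrm{pr}_{\theta_i}w\neq0$ for all $i$. Let $\chi$ be the character of $N$ that they define.

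Each vector $am-\chi(a)m$, with $a\in N$ and $m\in M$, is killed by $\mathrm{pr}_{\theta_i}$ for large $i$. So $w$ is not in the span of these vectors, and some linear form on $M$ kills them but not $w$.
\end{proof}

For subspaces $L'\subset L\subset V$, put
$$N(L,L')=\{1+x: x\in\End(V),\ xL=0,\ xV\subset L'\}\,.$$
This group is isomorphic to the vector space $\Hom(V/L,L')$, so each of its smooth characters is $\psi$ composed with a linear form. It fixes $L$ pointwise and stabilizes every subspace containing $L'$. It is normalized by any element that stabilizes $L$ and $L'$. For $v\in V$ and $\eta\in V^*$, we write $v\otimes\eta$ for the endomorphism $v'\mapsto\eta(v')v$.

\begin{proof}[Proof of Proposition \ref{key}]
We may assume that $d\geq1$. We first construct a descending chain of subspaces of $E$, and then climb back up the chain to construct the columns of $g^{-1}$. Put $E_1=E$, and $E_j=V$ for $j\leq0$.

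\medskip
\textbf{First step.} \emph{There are subspaces $E_1\supset E_2\supset\dots\supset E_d$ with $\dim E_{j}/E_{j+1}\leq c$, such that the trivial characters of the groups
$$N_j=N(E_j,E_{j+1})\,,\qquad j<d\,,$$
detect $W$.}

Suppose that $E_1,\dots,E_i$ have been found and that the pairs $(N_j,1)$ with $j<i$ detect $W$. This holds for $i=1$, since $N_j$ is trivial for $j\leq0$. The group $N(E_i,E_i)$ stabilizes $E_j$ for $j\leq i$, so it normalizes $N_j$ for $j<i$. By Lemma \ref{extend} we may add a character of $N(E_i,E_i)$ to the family. Write it as
$$\chi(1+x)=\psi(\tr(yx))\,,\qquad\text{with } y\in\Hom(E_i,V/E_i)\,.$$
It must be trivial on the subgroup $N_{i-1}$. Taking $x=v\otimes\eta$, with $v\in E_i$ and $\eta(E_{i-1})=0$, we see that $y(E_i)\subset E_{i-1}/E_i$. Hence $E_{i+1}:=\ker y$ has codimension at most $c$ in $E_i$. Since $\chi$ is trivial on $N_i=N(E_i,E_{i+1})$, the induction continues.

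In particular $\dim E_d\geq n-cd>0$.

\medskip
\textbf{Second step.} \emph{For each $1\leq i\leq n$ there are linearly independent vectors $v_1,\dots,v_i$, with $v_j\in E_{d+1-j}$, such that $W$ is detected by the family}
\begin{equation}\label{family}
(R_j,\psi_j)\quad(1\leq j<i)\,,\qquad (N_j,1)\quad(j\leq d-i)\,.
\end{equation}
Here $L_j$ denotes the span of $v_1,\dots,v_j$, and
$$R_j=N(L_j,Fv_j)=\{1+v_j\otimes\eta:\eta(L_j)=0\}\,,$$
$$\psi_j(1+v_j\otimes\eta)=\psi(\eta(v_{j+1}))\,.$$

For $i=1$, take any nonzero $v_1\in E_d$ and use the first step. Suppose the claim holds for some $i<n$. The group $R_i$ fixes $v_1,\dots,v_i$, so it normalizes $R_j$ and fixes $\psi_j$ for $j<i$. It stabilizes $E_j$ for $j\leq d+1-i$, since these spaces contain $v_i$, so it normalizes $N_j$ for $j\leq d-i$. By Lemma \ref{extend} we may add a character of $R_i$ to \eqref{family}. This character is $\psi_i$ for some vector $v_{i+1}\in V$. Two things remain to be checked.

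First, $v_{i+1}\in E_{d-i}$. Indeed, let $\eta$ vanish on $E_{d-i}$, which contains $L_i$. Then $1+v_i\otimes\eta$ lies in $R_i\cap N_{d-i}$, so $\psi(\eta(v_{i+1}))=1$. The same holds for all multiples of $\eta$, so $\eta(v_{i+1})=0$.

Second, $v_{i+1}\notin L_i$. Otherwise the detecting linear form would be invariant under all $1+v_j\otimes\eta$ with $j\leq i$ and $\eta(L_i)=0$. These elements generate $N(L_i,L_i)$, the unipotent radical of a proper parabolic subgroup. This is impossible because $\pi$ is supercuspidal.

Discarding $(N_{d-i},1)$ from the family, we obtain the claim for $i+1$.

\medskip
To conclude, take $i=n$ and define $g\in G_n$ by $gv_j=e_j$ for all $j$. Then $g^{-1}V_d=L_d\subset E$. The groups $R_1,\dots,R_{n-1}$ generate $g^{-1}Ug$, and each $\psi_j$ is the restriction of the character $u\mapsto\psi(gug^{-1})$. By Theorem \ref{classical}(1), the detecting linear form is a multiple of evaluation at $g$. Therefore $W(g)\neq0$.
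\end{proof}

\end{document}
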